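# Supermodularity of the Cantor–Bendixson height and canonically Skula hyperspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh, Bonnet and Kubiś proved that the hyperspace H(X) of a canonically ordered Skula space is canonically Skula. We prove this under a much weaker hypothesis, and show that it fails for arbitrary Skula orders, even on an ordinal space. We also prove that the space of initial subsets of a poset is canonically Skula whenever it is scattered. This answers a question of Pouzet and its generalization by Banakh, Bonnet and Kubiś. Finally, we replace their doubly exponential bound on the height of H(X) by an optimal singly exponential one. The main tool is the inequality h(a) ⊕ h(b) ≤ h(a∩b) ⊕ h(a∪b) for the Cantor–Bendixson height.

## 1. Introduction

Compact spaces are Hausdorff. For a scattered compact space K, we write h(x) = h_K(x) for the Cantor–Bendixson height of x, ht(K) for the largest height, and K′ for the set of non-isolated points. The natural sum of ordinals is ⊕.

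A *selector* on a compact space K is a family of clopen sets U_x (x ∈ K) such that "y ∈ U_x" is a partial order. It is *canonical* if h(y) < h(x) for all y ∈ U_x∖{x}. The space is *(canonically) Skula* if it has a (canonical) selector.

A *Skula pospace* is a compact space X with a fixed partial order whose principal ideals ↓x are clopen. It is *canonical* if these ideals form a canonical selector. Its *hyperspace* H(X) consists of the nonempty closed initial subsets of X. The topology is generated by the sets {a : a ⊆ d}, for d ∈ H(X), and their complements.

For a poset P, let IS(P) ⊆ {0,1}^P be the compact space of its initial subsets. Complementation identifies it with the space FS(P) of final subsets. A poset is *narrow* if it has no infinite antichain, *order-scattered* if it contains no copy of ℚ, and a *wqo* if it is narrow and well-founded.

### Previous results

1. The main theorem of Banakh, Bonnet and Kubiś [3, Theorem 4] says that if X is a canonical Skula pospace, then H(X) is canonically Skula. It also computes the heights in H(X) in that case.
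2. For an arbitrary Skula pospace X, they show that H(X) is Skula and that ht(H(X)) < ω^(ω^(ht(X)+1)) [3, Theorems 2 and 3.6].
3. The space IS(P) is scattered if and only if P is narrow and order-scattered (Pouzet). Abraham, Bonnet, Kubiś and Rubin proved that it is then Skula. See [2, Theorem 1.3] for both statements.

Skula spaces need not be canonically Skula (Bonnet and Rubin [4]). Pouzet asked whether FS(P) is canonically Skula for every wqo P. Section 6 of [3] records this question, and asks the same for well-founded posets of finite width and for all narrow order-scattered posets. For the last two classes it also asks whether every closed subspace of FS(P) is canonically Skula. To our knowledge these questions have remained open.

### New results

Call a Skula pospace *tame* if it satisfies:

> **(T)** Whenever y < p ≤ x, with p isolated and y non-isolated, ↑y is a neighbourhood of x.

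This holds vacuously if all isolated points are minimal, and so it holds in every canonical pospace. It also holds if ↑p is open for every isolated p.

**Theorem A.** *If X is a tame Skula pospace, then H(X) is canonically Skula.*

This strictly extends result 1. It applies even to some spaces X that have no canonical selector at all (Corollary 10).

**Theorem B.** *If P is narrow and order-scattered, then IS(P) is canonically Skula. Equivalently, every superatomic poset algebra is canonically well-generated.*

This strengthens result 3, and answers Pouzet's question and both its variants. Every compact zero-dimensional topological distributive lattice has the form IS(P) (see [7] and [6, Chapter VI]). Thus *every scattered compact topological distributive lattice is canonically Skula.*

**Theorem C.**

1. *There is a Skula pospace X, homeomorphic to a successor ordinal, such that H(X) is not canonically Skula.*
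2. *There is a closed subspace of [0,ω₁]³ that is not canonically Skula.*

So (T) cannot be dropped from Theorem A. Since [0,ω₁]³ = IS(ω₁⊔ω₁⊔ω₁), part 2 gives a negative answer to the two questions on closed subspaces mentioned above.

For a closed initial set F in a Skula pospace X, define its set of *visible points* by

Vis(F) = {x ∈ F : h_X(y) ≤ h_X(x) for all y ∈ F with y ≥ x}.

For β ≥ 1, define β⁻ by 1 + β⁻ = β.

**Theorem D.** *Let X be any Skula pospace and F ∈ H(X). Then Vis(F) is finite, and*

$$h_{H(X)}(F)\ \le \bigoplus_{x\in \mathrm{Vis}(F)\cap X'}\omega^{\,h_X(x)^-}.$$

*Equality holds if ↓p is finite for every isolated p. If X has height 1+α and has n points of that height, then*

ht(H(X)) < ω^α·(n+1).

*This bound is optimal for all α and n ≥ 1.*

For canonical X, Vis(F) is the set of maximal points of F, and we recover the computation rules of [3].

## 2. Preliminaries

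The natural sum is strictly increasing in each variable. Moreover, α⊕β is the least ordinal above all α′⊕β (α′ < α) and all α⊕β′ (β′ < β).

We use the following facts about scattered compact spaces.

- **(H1)** Each x has a neighbourhood in which all other points have smaller height. We call such a neighbourhood *strict*. The set {z ≠ x : h(z) ≥ h(x)} is closed, and h attains a maximum on each nonempty closed set.
- **(H2)** If α < h(x), every neighbourhood of x contains infinitely many points of height α.
- **(H3)** If f is a continuous finite-to-one map between scattered compact spaces, then h(x) ≤ h(f(x)).

The first two follow from the definition of height. For (H3), use induction on h(x). Given α < h(x), (H2) gives a point y of height α such that f(y) ≠ f(x) and f(y) lies in a strict neighbourhood of f(x). Then α ≤ h(f(y)) < h(f(x)).

Let X be a Skula pospace. It is scattered and well-founded [3, Fact 1], and its closed subspaces are Skula pospaces. Its initial subsets are open, so its final subsets are closed. Compactness gives:

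- **(S1)** If C ⊆ X is closed, then ↓C = ↓t for some finite t ⊆ C. In particular, ↓C is clopen.

Put L(X) = H(X) ∪ {∅}, with ∅ isolated. This is a lattice of sets. By [3, Theorem 2], L(X) is a Skula pospace under inclusion, union is continuous, and x ↦ ↓x embeds X in L(X). Intersection need not be continuous.

Write [t,a] = {c ∈ L(X) : t ⊆ c ⊆ a}.

- **(S2)** Every neighbourhood of a ∈ L(X) contains [t,a] for some finite set t ⊆ a of isolated points of X.

Indeed, a basic neighbourhood of a has the form {c ⊆ a : c ⊄ d₁, …, c ⊄ d_m}. Choose an isolated point in each of the nonempty open sets a∖d_j.

## 3. Supermodularity

In this section, L is a lattice of sets with a scattered compact topology. We say that h is *supermodular* on L if

h(a) ⊕ h(b) ≤ h(a∩b) ⊕ h(a∪b) for all a, b ∈ L.

**Lemma 1.** *Suppose that union is continuous and that the following holds.*

> **(M)** *For all a, b ∈ L, all α < h(a), and all neighbourhoods O of a and N of a∩b, there is c ∈ O∖{a} with h(c) ≥ α and c∩b ∈ N.*

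*Then h is supermodular. In particular, this is so if union and intersection are both continuous.*

*Proof.* We use induction on h(a)⊕h(b). By symmetry and the recursive description of ⊕, it suffices to prove

α ⊕ h(b) < h(a∩b) ⊕ h(a∪b) for each α < h(a).

Choose strict neighbourhoods O, N, N* of a, a∩b, a∪b respectively, such that c∪b ∈ N* for all c ∈ O. Take c as in (M). Then α ≤ h(c) < h(a).

A set is determined by its intersection and its union with b. Hence (c∩b, c∪b) ≠ (a∩b, a∪b). The induction hypothesis and the strictness of N and N* give

α ⊕ h(b) ≤ h(c) ⊕ h(b) ≤ h(c∩b) ⊕ h(c∪b) < h(a∩b) ⊕ h(a∪b).

If intersection is continuous, (M) follows from (H2). ∎

For b ∈ L put

B_b = {z ∈ L : z ⊊ b and h(z) ≥ h(b)}.

Write **a ≼ b** if a ⊆ b and no member of B_b contains a. Equivalently, a ⊆ b and h(z) < h(b) for every z ∈ L with a ⊆ z ⊊ b. In particular, if a ≼ b and a ≠ b, then h(a) < h(b).

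**Lemma 2.** *If h is supermodular, then ≼ is a partial order, and a ≼ b implies a∪c ≼ b∪c for all c ∈ L.*

*Proof.* We first show:

(∗) If a ≼ b, a ⊆ z and b ⊄ z, then h(z) < h(z∪b).

Indeed, a ⊆ z∩b ⊊ b, so h(z∩b) < h(b). Now (∗) follows from h(z)⊕h(b) ≤ h(z∩b)⊕h(z∪b).

Suppose a ≼ b and a∪c ⊆ z ⊊ b∪c. Then b ⊄ z and z∪b = b∪c, so (∗) gives h(z) < h(b∪c). Thus a∪c ≼ b∪c.

Reflexivity and antisymmetry are clear. For transitivity, let a ≼ b ≼ c and a ⊆ z ⊊ c. If b ⊆ z, then h(z) < h(c) because b ≼ c. Otherwise h(z) < h(z∪b) ≤ h(c), by (∗) and b ≼ c. ∎

**Proposition 3.** *If h is supermodular and (L,⊆) is a Skula pospace, then the sets U_b = {a : a ≼ b} form a canonical selector on L.*

*Proof.* By Lemma 2, we need only show that U_b is clopen. The set B_b is closed by (H1). By (S1), applied in L, its downward closure is clopen. Removing this downward closure from the clopen set {a : a ⊆ b} leaves U_b. ∎

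## 4. Proof of Theorem A

**Lemma 4.** *If X is tame, then L(X) satisfies (M).*

*Proof.* Let a, b, α, O, N be given. By (S2), choose finite sets t₁ ⊆ a and t₂ ⊆ a∩b of isolated points with [t₁,a] ⊆ O and [t₂,a∩b] ⊆ N. Put t = t₁∪t₂. It suffices to find c ∈ [t,a]∖{a} with h(c) ≥ α.

Put s = ↓t and s₀ = ↓(s∩X′). By (S1), s₀ = ↓{y₁,…,y_m} for some y_j ∈ s∩X′, where m may be 0. For each j choose p_j ∈ t with y_j < p_j. The set s∖s₀ is compact and consists of isolated points, so it is finite.

Let d_j be the downward closure of the topological closure of X∖↑y_j. By (S1), d_j ∈ L(X). By (T), no point x ≥ p_j lies in the closure of X∖↑y_j. Hence p_j ∉ d_j, and

O₀ = {e ∈ L(X) : e ⊆ a, and e ⊄ d_j for all j}

is a clopen neighbourhood of a. Every e ∈ O₀ meets each ↑y_j, and therefore contains s₀.

Since s∖s₀ is finite, the continuous map e ↦ e∪s is finite-to-one on O₀. By (H2), there is e ∈ O₀ of height α with e∪s ≠ a. Then c = e∪s belongs to [t,a]∖{a}, and h(c) ≥ α by (H3). ∎

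By Lemmas 1 and 4 and Proposition 3, L(X) has a canonical selector. Its restriction to the clopen subspace H(X) is canonical. This proves Theorem A. ∎

## 5. Proof of Theorem B

If P is a wqo, then (IS(P),⊆) is a Skula pospace, so Lemma 1 and Proposition 3 already answer Pouzet's question. In general, inclusion is not well-founded on IS(P), and we must control the height both above and below each point. We use the following structure theorem. An *augmentation* of a partial order is a larger partial order on the same set.

**Theorem (Abraham and Bonnet [1]).** *The narrow order-scattered posets form the least class of posets that contains the wqos and is closed under order reversal, lexicographic sums and augmentation.*

Heights change under these operations. We therefore prove by induction a stronger statement that does not mention heights.

### Basis relations

A *basis relation* on a set P is a reflexive and transitive relation ⊑ on the subsets of P such that:

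- **(R1)** A ⊑ B implies A ⊆ B.
- **(R2)** A ⊑ B implies A∪C ⊑ B∪C for all C ⊆ P.
- **(R3)** For each B there is a finite A with A ⊑ B.

By (R2) and transitivity, we also have:

- **(R4)** If A ⊑ B and A ⊆ C ⊆ B, then C ⊑ B.
- **(R5)** If A_k ⊑ B_k for k = 1,…,n, then ⋃A_k ⊑ ⋃B_k.

A basis relation on P restricts to a basis relation on any subset of P.

Let P be a poset, and let ⊑⁻ and ⊑⁺ be basis relations on its underlying set. A selector U on IS(P) is *adapted* to them if y ∈ U_x implies

x∩y ⊑⁻ x and P∖(x∪y) ⊑⁺ P∖x.

Call P *good* if IS(P) has an adapted selector for every pair of basis relations. Three properties are immediate.

- Finite posets are good: take U_x = {x}.
- The reverse of a good poset is good: take complements and interchange the two relations.
- An augmentation P* of a good poset P is good: restrict an adapted selector on IS(P) to the closed subspace IS(P*).

**Lemma 5.** *A lexicographic sum P = Σ_{i∈W} P_i of good posets over a wqo W is good.*

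*Proof.* We may assume that all P_i are nonempty. Fix basis relations ⊑⁻ and ⊑⁺ on P.

For E ∈ IS(W), partition W into the three sets

E⁻ = E∖Max(E), ∂E = Max(E) ∪ Min(W∖E), E⁺ = (W∖E)∖Min(W∖E).

The set ∂E is finite because W is narrow. If D ⊆ E are initial sets, then D⁻ ⊆ E⁻ and D⁺ ⊇ E⁺. Put

φ(E) = ⋃_{i∈E⁻} P_i.

The map φ is increasing.

*Step 1: a selector on IS(W).* Define

V_E = {D ∈ IS(W) : D ⊆ E and φ(D) ⊑⁻ φ(E)}.

The relation "D ∈ V_E" is a partial order. We check that V_E is clopen.

Since W is well-founded, D ⊆ E holds exactly when D misses the finite set Min(W∖E). So I_E = {D : D ⊆ E} is clopen. Consequently every family in IS(W) that is downward closed under inclusion is open. By (R4), I_E∖V_E is such a family. Hence V_E is closed.

Now let D ∈ V_E. Choose a finite t with t ⊑⁻ φ(D). Then t ⊑⁻ φ(E). Each element of t lies in some P_i with i < j for some j ∈ D. Choose one such j for each element of t, and let J be the resulting finite set. If D* ∈ IS(W) and J ⊆ D* ⊆ E, then t ⊆ φ(D*) ⊆ φ(E), so D* ∈ V_E by (R4). These sets D* form a neighbourhood of D. Hence V_E is open.

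*Step 2: a selector on IS(P).* For each i, choose a point p_i ∈ P_i and a selector U^i on IS(P_i) adapted to the restricted relations. For x ∈ IS(P) put

x_i = x∩P_i, E(x) = {i ∈ W : p_i ∈ x}.

These define continuous maps into IS(P_i) and IS(W). By the definition of a lexicographic sum,

x_i = P_i for i ∈ E(x)⁻, and x_i = ∅ for i ∈ E(x)⁺. (1)

Let U_x be the set of all y ∈ IS(P) such that

E(y) ∈ V_{E(x)}, and y_i ∈ U^i_{x_i} for all i ∈ W∖E(x)⁻.

The first condition implies E(y)⁺ ⊇ E(x)⁺. By (1), it therefore gives

x_i = y_i = ∅ for i ∈ E(x)⁺. (2)

So the second condition need only be checked on the finite set ∂E(x). Thus U_x is clopen. It contains x.

If y ∈ U_x, then W∖E(x)⁻ ⊆ W∖E(y)⁻. Since V and the U^i are selectors, it follows that U_y ⊆ U_x.

If also x ∈ U_y, then E(x) = E(y). In that case x_i = y_i for i ∈ E(x)⁻ by (1), and for all other i because U^i is a selector. So x = y. Hence U is a selector.

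*Step 3: U is adapted.* Let y ∈ U_x and E = E(x). By (R5) and (1),

φ(E(y)) ∪ ⋃_{i∈∂E}(x_i∩y_i) ⊑⁻ φ(E) ∪ ⋃_{i∈∂E} x_i = x.

The left side is contained in x∩y, so x∩y ⊑⁻ x by (R4).

Put Z = ⋃_{i∈E⁺} P_i. In the same way,

Z ∪ ⋃_{i∈∂E}(P_i∖(x_i∪y_i)) ⊑⁺ Z ∪ ⋃_{i∈∂E}(P_i∖x_i) = P∖x.

By (2), the left side is contained in P∖(x∪y). Hence P∖(x∪y) ⊑⁺ P∖x. ∎

**Proposition 6.** *Every narrow order-scattered poset is good.*

*Proof.* Let 𝒲 be the class of posets W such that every lexicographic sum of good posets over W is good. It contains the wqos by Lemma 5. It is closed under reversal and augmentation because the class of good posets is. It is closed under lexicographic sums, with index and summands in 𝒲, by associativity of such sums.

By the Abraham–Bonnet theorem, 𝒲 contains every narrow order-scattered poset. Now take one-point summands. ∎

### Returning to heights

**Lemma 7.** *Suppose IS(P) is scattered. Define A ⊑ B to mean that A ⊆ B and ↓A ≼ ↓B in IS(P). Then ⊑ is a basis relation on P.*

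*Proof.* Union and intersection are continuous on IS(P). So Lemmas 1 and 2 give all the requirements except (R3).

Let B ⊆ P and b = ↓B. The set B_b is compact by (H1). It is covered by the open sets {z : p ∉ z} with p ∈ B. So some finite A ⊆ B is contained in no member of B_b. This means that ↓A ≼ b. ∎

*Proof of Theorem B.* The space IS(P) is scattered by result 3 of the introduction. Let ⊑⁻ and ⊑⁺ be the relations that Lemma 7 gives for P and for its reverse. By Proposition 6, there is a selector U adapted to them.

Let y ∈ U_x∖{x}. Adaptedness gives h(x∩y) ≤ h(x), with equality only if x∩y = x. Since complementation is a homeomorphism, it also gives h(x∪y) ≤ h(x), with equality only if x∪y = x. As y ≠ x, at least one of these inequalities is strict. By Lemma 1,

h(x) ⊕ h(y) ≤ h(x∩y) ⊕ h(x∪y) < h(x) ⊕ h(x).

Thus h(y) < h(x), and U is canonical. ∎

## 6. Counterexamples

The next lemma isolates a closing-off argument used in [3, Proposition 5.4] for an example of Bonnet and Rubin. Limit ordinals are understood to be nonzero.

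**Lemma 8.** *Let U be a selector on K, and let f : [0,ω₁]² → K be continuous. Then f(δ,δ) ∈ U_{f(δ,ω₁)} for some countable limit ordinal δ.*

*Proof.* For each α < ω₁, choose g(α) < ω₁ such that f(α,β) ∈ U_{f(α,ω₁)} whenever β ≥ g(α). Let δ be a countable limit ordinal closed under g.

For all sufficiently large α < δ, we have f(α,ω₁) ∈ U_{f(δ,ω₁)}. For these α,

f(α,δ) ∈ U_{f(α,ω₁)} ⊆ U_{f(δ,ω₁)}.

The last set is closed, so it contains f(δ,δ). ∎

**Corollary 9.** *Let K be scattered and compact, and let f : [0,ω₁]² → K be continuous. Suppose that, for every countable limit δ, we have f(δ,δ) ≠ f(δ,ω₁) and h(f(δ,δ)) ≥ h(f(δ,ω₁)). Then K is not canonically Skula.* ∎

*Proof of Theorem C(1).* Let X be the topological sum of the ordinal spaces

Q = {q_ξ : ξ ≤ ω₂+ω₁} and R = {r_ξ : ξ ≤ ω₁}.

It is homeomorphic to a successor ordinal. Order X by declaring

- ↓q_ξ = {q_η : η ≤ ξ};
- ↓r_ξ = {r_ξ} if ξ is not a limit;
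- ↓r_λ = {r_ξ : ξ ≤ λ} ∪ ↓q_{ω₂+λ} if λ is a limit.

These sets are clopen and define a partial order, so X is a Skula pospace.

Put λ(α) = ω·(1+α). The map f : [0,ω₁]² → H(X) given by

f(α,β) = ↓r_{λ(α)} ∪ ↓q_{ω₂+λ(β)}

is continuous. Fix a countable limit δ, and put λ = λ(δ). Then A = f(δ,δ) = ↓r_λ and B = f(δ,ω₁) = A∪Q are distinct. By Corollary 9, it suffices to show that h(A) ≥ ω₂ > h(B).

For each non-limit ξ < λ, the map η ↦ ↓q_η ∪ {r_ξ} embeds [0,ω₂] in H(X). The point ω₂ has height ω₂ in [0,ω₂]. By (H3), the point ↓q_{ω₂} ∪ {r_ξ} has height at least ω₂. As ξ tends to λ through non-limit ordinals, these points converge to ↓q_{ω₂} ∪ ↓r_λ = A. Hence h(A) ≥ ω₂.

Now consider the neighbourhood {G ⊆ B : G ⊄ A} of B. For G in this neighbourhood, G∩Q = ↓q_η for some η with ω₂+λ < η ≤ ω₂+ω₁. Also, G∩R is one of the countably many clopen subsets of the countable compact space {r_ξ : ξ ≤ λ}. So the neighbourhood has at most ℵ₁ points. By (H2), h(B) < ω₂. ∎

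*Proof of Theorem C(2).* Let

K = {(α,β,γ) ∈ [0,ω₁]³ : γ = ω₁ or α = β},

and put f(α,β) = (α,β,ω₁). Fix a countable limit δ, and let μ be the height of (δ,ω₁) in [0,ω₁]².

The map f identifies the open set {α ≠ β} of the square with the open set {α ≠ β} of K. So h_K(f(δ,ω₁)) = μ. The embedding (α,γ) ↦ (α,α,γ) of the square into K sends (δ,ω₁) to f(δ,δ). So h_K(f(δ,δ)) ≥ μ by (H3). Corollary 9 applies. ∎

**Corollary 10.** *Every nonempty Skula pospace is isomorphic to the derived set of a tame Skula pospace, and hence embeds in a canonically Skula compact semilattice. There is a tame Skula pospace whose underlying space is not canonically Skula.*

*Proof.* Given K, let A be the one-point compactification of the discrete set K×ω, ordered as an antichain below ∞. Then

X = (K×{∞}) ∪ {(k,(k,n)) : k ∈ K, n < ω}

is closed in the product pospace K×A, so it is a Skula pospace. Its derived set is K×{∞}, and its isolated points are minimal. Thus X is tame, and K embeds in H(X), which is canonically Skula by Theorem A.

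A canonical selector on X restricts to one on X′, since h_X = 1 + h_{X′} there. Taking K from Theorem C(2) proves the last assertion. ∎

## 7. Proof of Theorem D

Let ρ_X(F) be the well-founded rank of F in (L(X),⊆), so that ρ_X(∅) = 0. In the language of Noetherian spaces, this is the *stature* studied by Goubault-Larrecq and Laboureix [5]. Both [3] and [5] bound it in terms of the well-founded rank of X. We need an exact expression in terms of heights.

**Lemma 11.** *For F ∈ L(X), the set Vis(F) is finite, and*

$$\rho_X(F)=\bigoplus_{x\in\mathrm{Vis}(F)}\omega^{h_X(x)}.$$

*Proof.* Each z ∈ F has a strict neighbourhood contained in ↓z. This neighbourhood contains no visible point of F other than possibly z. By compactness, Vis(F) is finite. Denote the displayed sum by σ(F).

*Upper bound.* It suffices to show that G ⊊ F implies σ(G) < σ(F).

We have Vis(F)∩G ⊆ Vis(G). By (S1), G omits a maximal point of F, so Vis(F)∖G is nonempty. Let β be the largest height of a point of Vis(F)∖G.

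Let x ∈ Vis(G)∖Vis(F), and choose v of largest height in the closed set F∩↑x. Then v ∈ Vis(F) and h(v) > h(x). Since x is visible in G, we have v ∉ G. Thus h(x) < β.

So in passing from σ(F) to σ(G), we remove at least one term ω^β and add only finitely many terms with exponents below β. Hence σ(G) < σ(F).

*Lower bound.* We claim that if G ⊆ F in L(X), and F∖G contains a point of height α, then

ρ_X(F) ≥ ρ_X(G) + ω^α. (3)

This is clear for α = 0. Let α > 0, β < α and n < ω. By (H2), the open set F∖G contains distinct points x₁,…,x_n of height β. List them so that x_k ≰ x_j whenever j < k. Adjoining ↓x₁,…,↓x_n to G in turn adds a point of height β at each step. By induction, ρ_X(F) ≥ ρ_X(G) + ω^β·n. Taking the supremum over β and n gives (3).

Now list Vis(F) as v₁,…,v_m in order of non-increasing height, with points of equal height listed along a linear extension of the order. Visibility gives v_k ≰ v_j for j < k. Adjoin ↓v₁,…,↓v_m to ∅ in turn and apply (3). This yields

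ρ_X(F) ≥ ω^{h(v₁)} + … + ω^{h(v_m)} = σ(F). ∎

*Proof of Theorem D.* For F ∈ L(X), put r(F) = ρ_{X′}(F∩X′). Since h_X = 1 + h_{X′} on X′, the visible points of F∩X′ in X′ are exactly those of Vis(F)∩X′. By Lemma 11, r(F) is the sum in the statement of the theorem.

*The inequality h ≤ r.* Let N_F consist of those G ⊆ F in L(X) that contain every isolated maximal point of F. There are finitely many such points p, and F∖{p} ∈ L(X) for each of them. So N_F is a neighbourhood of F.

Every G ∈ N_F∖{F} omits a non-isolated maximal point of F, so r(G) < r(F). By (H2) and induction on h(F), it follows that h(F) ≤ r(F).

*Equality.* Suppose ↓p is finite for every isolated p. Being finite and open, ↓p then consists of isolated points. We prove r(F) ≤ h(F) by induction on r(F).

Let C ∈ L(X′) with C ⊊ F∩X′, and put G = ↓C, computed in X. Then G ∈ L(X), G ⊆ F and G∩X′ = C. By (S2), a strict neighbourhood of F contains [t,F] for some finite set t ⊆ F of isolated points. The set s = ↓t is finite and misses X′, so G∪s ∈ [t,F]∖{F}.

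The map e ↦ e∪s is continuous and finite-to-one on L(X). By the induction hypothesis and (H3),

ρ_{X′}(C) = r(G) ≤ h(G) ≤ h(G∪s) < h(F).

As C was arbitrary, r(F) ≤ h(F).

*The bound and its optimality.* Suppose X has height 1+α and has n points of that height. Each sum r(F) has at most n terms ω^α, and its finitely many other terms have smaller exponents. Hence ht(H(X)) < ω^α·(n+1).

Conversely, let ω^α·n ≤ γ < ω^α·(n+1). Write γ = ω^{α₁} + … + ω^{α_m} with non-increasing exponents. Give each ordinal space [0, ω^{1+α_j}] a canonical order in which its last point is greatest. Such an order exists: take a canonical selector from Theorem B, and assign the whole space to the last point.

Let X be the disjoint sum of these pospaces. It has height 1+α and has n points of that height. On H(X) we have h = r, and r is increasing. Therefore ht(H(X)) = r(X) = γ. ∎
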